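# Infinitely Many Discrete Lorenz Attractors in 3D Sinusoidal Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete Lorenz attractors have been observed numerically in the sinusoidal map $(x,y,z)\mapsto(y,\sin z,\,a+bx+cy-\sin z^2)$, but the tested examples were not pseudohyperbolic. We prove that this map has pseudohyperbolic discrete Lorenz attractors, and that they are topologically typical in an unbounded parameter region. For any fixed $c$, they occur on an open and dense subset of the region of the $a$–$b$ plane where $|b|>21$ and $|a|$ is large. On a residual subset of that region, infinitely many of them coexist. The proof constructs a dense set of tangencies whose return maps converge to the three-dimensional Hénon map. Two parameters suffice, because the Jacobian of the return map is adjusted by the symbolic itinerary.

## Introduction

A discrete Lorenz attractor is a strange attractor of a three-dimensional map with the shape of the Lorenz butterfly. Its chaos survives perturbation when the attractor is pseudohyperbolic [3]. Such attractors were discovered in the three-dimensional Hénon map by Gonchenko, Ovsyannikov, Simó and Turaev [2]. Their existence there was proved by Capiński, Turaev and Zgliczyński [4].

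Discrete Lorenz attractors are also born in generic three-parameter unfoldings of certain homoclinic and heteroclinic tangencies [5, 8, 9]. Near suitable heteroclinic cycles, generic systems have infinitely many of them [6, 7]. See [10] for recent work on generic dynamics in such Newhouse domains. These results start from a given cycle and require freedom to perturb it. They do not locate a region of infinite coexistence in a prescribed family. For elliptic islands of the standard map, Duarte [12] did this at all large parameter values. We know of no such theorem for Lorenz attractors.

Recently, Muni [1] studied the sinusoidal map

$$f(x,y,z)=(y,\ \sin z,\ a+bx+cy-\sin z^2). \tag{1}$$

He found discrete Lorenz attractors numerically for $b=0.8$, $c=0.99$ and small $|a|$. All three attractors that he tested failed a numerical test of pseudohyperbolicity.

In this paper we first obtain pseudohyperbolic discrete Lorenz attractors near fixed points of (1), for every $|b|\ge1$ and suitable $a,c$ (Theorem 1). Our main result, Theorem 2, concerns all large $|a|$. For $|b|>21$ and any fixed $c$, parameters with any prescribed number of these attractors are open and dense, and a generic parameter has infinitely many. The only external dynamical result used is the theorem of [4].

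The method draws on several earlier ideas. We code orbits near an anti-integrable limit [13, 14], and we find tangencies by a variant of Newhouse's gap argument [11, 12]. Rescaling to the Hénon map, rotation near a saddle-focus, and the balance of volume contraction against expansion come from [5, 6]. Non-simple tangencies were used in [8].

The paper is organized as follows. In §1 we state the theorem of [4] and prove a rescaling lemma. In §2 we treat the fixed points of (1) and code its orbits. In §3 we prove the main theorem.

## 1. Formation pathways of discrete Lorenz attractors

A three-dimensional diffeomorphism is *pseudohyperbolic* in a bounded trapping domain if it has a continuous invariant splitting into a line and a plane such that:

a) the line is contracted exponentially, and more strongly than any direction in the plane;

b) areas in the plane are expanded exponentially.

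Every orbit in the domain then has a positive Lyapunov exponent. As in [4, §1.4], a *pseudohyperbolic discrete Lorenz attractor* is the attractor of such a map, an iterate of which is the period map of a small periodic perturbation of a flow with a Lorenz attractor. We say that $f$ has one of *period $N$* if $f^N$ has one in a domain $U$ for which $U,\dots,f^{N-1}U$ are disjoint.

Write the Hénon map, with its fixed point at the origin, as

$$H_\mu(x,y,z)=(y,\ z,\ \mu_3x+\mu_2y+\mu_1z-z^2).$$

**Theorem A** ([4, Theorem 4 and §1.4], building on [2, 3]). *There is an open set $\mathcal L\subset\{0<\mu_3<1\}$, accumulating at $(-1,1,1)$, such that $H_\mu$ has a pseudohyperbolic discrete Lorenz attractor for $\mu\in\mathcal L$. The attractor persists under sufficiently small smooth perturbations on a bounded neighbourhood.*

The proof of Theorem A is computer assisted. To reach $H_\mu$ we use the following variant of the rescaling lemmas of [5, 6, 8].

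**Lemma 1.** *Let $V_m(p,s,t)$ and $\Phi_m(p,s,t,u)$ be real holomorphic functions on a fixed complex neighbourhood of $0$, vanishing at $0$. Suppose they converge uniformly to functions of $t$ alone, and $\lim\partial_t^2\Phi_m(0)\ne0$. At the origin put*

$$\varepsilon=-\partial_u\Phi_m,\qquad \nu=\partial_tV_m,\qquad h=(\partial_s+\nu\partial_p)\Phi_m,$$

*and assume $\varepsilon\neq0$. Define $F_m(p,s,t)=(V_m(p,s,t),t,u)$, where $\Phi_m(p,s,t,u)=0$. If*

$$\partial_t\Phi_m(0)=\mu_1\varepsilon,\qquad h=\mu_2\varepsilon,\qquad \det DF_m(0)\to\mu_3\ne0,$$

*then, after linear changes of coordinates, $F_m\to H_\mu$ with all derivatives on bounded sets.*

*Proof.* We drop the index $m$ and evaluate derivatives at $0$. By Cauchy's estimates, every derivative involving $p$, $s$ or $u$ tends to zero. Put $w=p-\nu s$ and $k=V_s+\nu V_p$. The linear part of $F$ is

$$\bar w=V_pw+ks,\qquad \bar s=t,\qquad \bar t=\Phi_pw/\varepsilon+\mu_2s+\mu_1t.$$

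Its determinant is $k\Phi_p/\varepsilon-\mu_2V_p$. Hence $k\Phi_p/\varepsilon\to\mu_3$, so $k\ne0$ and $\varepsilon/k\to0$.

Set $\sigma=-2\varepsilon/\Phi_{tt}$ and $(w,s,t)=\sigma(kx,y,z)$. On bounded complex sets, $\bar x=y+V_px+O(\sigma/k)$ and $\bar y=z$. After division by $\varepsilon\sigma$, the equation $\Phi=0$ becomes

$$\bar z=\mu_3x+\mu_2y+\mu_1z-z^2+o(1).$$

Rouché's theorem and Cauchy's estimates finish the proof. ∎

## 2. Three-dimensional sinusoidal map

Put $g(z)=\sin z^2$. The third coordinate of an orbit of (1) satisfies

$$g(z_n)=R_n(z),\qquad R_n(z):=a+b\sin z_{n-2}+c\sin z_{n-1}-z_{n+1}. \tag{2}$$

We use the state $(z_{n-2},z_{n-1},z_n)$. It corresponds to the point $(\sin z_{n-2},\sin z_{n-1},z_n)$ of (1), and this is a local conjugacy wherever the cosines do not vanish. The Jacobian along a periodic orbit is $\prod b\cos z_n$.

### 2.1 Attractors near fixed points

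**Theorem 1.** *Let $\mu\in\mathcal L$, $|b|>\mu_3$ and $c=b\mu_2/\mu_3$. There are $a_k\to\infty$ such that, near each $(a_k,b,c)$, the map (1) has a pseudohyperbolic discrete Lorenz attractor of period one.*

*Proof.* Choose $\vartheta$ with $b\cos\vartheta=\mu_3$. Since $g'(z)=2z\cos z^2$, there is $Z_k=\vartheta+2\pi k+O(1/k)$ with $g'(Z_k)=-\mu_1$. Then $|g''(Z_k)|\sim4Z_k^2$. The point $Z_k$ is fixed when $a=a_k:=Z_k+g(Z_k)-(b+c)\sin Z_k$.

Substitute $z_n=Z_k+\sigma w_n$ with $\sigma=2/g''(Z_k)$. On bounded complex sets, (2) becomes

$$w_{n+1}=b\cos Z_k\,w_{n-2}+c\cos Z_k\,w_{n-1}+\mu_1w_n-w_n^2+O(1/k).$$

This converges to $H_\mu$, so Theorem A applies. ∎

### 2.2 Controlled paths

For large $|a|$, the term $g(z_n)$ oscillates so fast that it acts as a free control. Call a real sequence $\zeta$ a *path* if $|R_n(\zeta)|<1$ wherever $R_n$ is defined. Thus $\zeta_{n+1}$ is free in the open interval of length $2$ centred at $a+b\sin\zeta_{n-2}+c\sin\zeta_{n-1}$. A path is *$\delta$-regular* if $|R_n(\zeta)|\le1-\delta$ and $|\cos\zeta_n|\ge\delta$.

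**Lemma 2.** *Let $|b|\ge21$. There are $\omega$ and $\delta_0>0$ such that the constant sequence $\omega$ is $\delta_0$-regular, and any three numbers $\zeta_{-2},\zeta_{-1},\zeta_0$ have a $\delta_0$-regular continuation $\zeta_1,\dots,\zeta_9$ ending in $\omega,\omega,\omega$.*

*Proof.* Write $[w]=\arcsin(\sin w)$. If $|t|\le\pi/2$ and $|[w]-t|<1$, then $(w-1,w+1)$ contains a point whose sine is $\sin t$.

The function $[a+(b+c)\sin t]-t$ exceeds $-1$ at $t=-0.6$ and is less than $1$ at $t=0.6$. So it lies in $(-1,1)$ for some $|t|\le0.6$. This gives a constant path $\omega$ with $\sin\omega=y_*:=\sin t$.

The set $\mathcal B=\{w:|[w]-t|\ge1\}$ has measure at most $\pi-0.8<2.35$ in each period $2\pi$. In an interval of length $2\pi k+l$, with $0\le l<2\pi$, its measure is at most $2.35k+\min(l,2.35)$. Hence it fills less than half of any interval longer than $9.4$.

Put $y_n=\sin\zeta_n$. At each step, $y_n$ is free in an interval of length at least $1-\cos1$, and $21(1-\cos1)>9.4$. The intervals $I_1,I_2$ for $y_1,y_2$ are fixed by the initial data. The interval for $y_3$ depends on $y_1$ but not on $y_2$.

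For each $y_1$ choose an allowed $y_3(y_1)$ with $a+by_3+cy_*\notin\mathcal B$. The conditions are open, so the choice can be made measurable. By Fubini's theorem, each of the conditions

$$a+by_1+cy_2\in\mathcal B,\qquad a+by_2+cy_3(y_1)\in\mathcal B$$

holds on less than half of $I_1\times I_2$. Take a pair for which both fail. We can then choose $y_4=y_5=y_6=y_*$, and next $\zeta_7=\zeta_8=\zeta_9=\omega$.

A small change makes all cosines nonzero. The same continuation works for nearby values of $(y_{-2},y_{-1},y_0)\in[-1,1]^3$, so compactness gives a uniform $\delta_0$. ∎

**Lemma 3.** *Let $|b|\ge21$. There is a periodic path $\xi$ of even period $q$ that contains three consecutive terms $\omega$ and a term with nonzero sine. With $\Gamma_n=|\cos\xi_n|/\sqrt{1-R_n(\xi)^2}$, it satisfies, over one period,*

$$\prod b\cos\xi_n=-1,\qquad \prod_{n\text{ odd}}\Gamma_n\le\frac14\prod_{n\text{ even}}\Gamma_n. \tag{3}$$

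*Proof.* A *loop* is a path from $(\omega,\omega,\omega)$ to itself. Let $J$ be the product of $b\cos\zeta_n$ along it. At any step we can make $|\cos\zeta_n|>0.8$, because $\sin1>0.8$. Do this a large even number of times and return by Lemma 2. This gives a loop $\mathsf E$ of odd length with $|J|>1$.

Starting from $(\omega,\omega,\omega)$, the possible values of $\zeta_4$ cover an interval longer than $9.4$. So there is a loop of length $14$ in which $\cos\zeta_4=0$ and no other cosine vanishes. Let $\mathsf Q_x$ be this loop with $\zeta_4$ shifted by $x$.

Since $J(\mathsf Q_x)$ changes sign at $x=0$, there are $x_m\to0$ with $J(\mathsf Q_{x_m}\mathsf E^{2m})=-1$. Number the terms so that the shifted one has odd index. As $\mathsf E$ has odd length, $\mathsf E^{2m}$ contributes equally to the two products in the second condition of (3). The ratio of these products therefore tends to zero. Take $m$ large. ∎

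### 2.3 Symbolic coding

Fix a reference triple $(\bar a,\bar b,\bar c)$ with $|\bar b|\ge21$, and the corresponding $\omega$ and $\xi$. Decrease $\delta_0$ so that $\xi$ is $\delta_0$-regular. Choose a small $\eta>0$, and then a neighbourhood $\mathcal O$ of the triple that is small compared with $\eta$. We require that, for parameters in $\mathcal O$, the paths above and all sequences within $2\eta$ of $\xi$ are $\delta_0/2$-regular.

Take a *base point* $(a_0,b_0,c)$ with $(a_0-2\pi k,b_0,c)\in\mathcal O$, and shift $\omega$ and $\xi$ by $2\pi k$. The value of $c$ now stays fixed. A constant $\delta\le\delta_0/4$ is chosen in Lemma 6, and $A=|a_0|$ is taken large last of all. Unless stated otherwise, constants in $O(\cdot)$ and $\asymp$ are independent of $A$ and of the lengths of sequences.

A *node* is a number $\zeta=a_0+O(1)$ with $\zeta^2=l\pi$, $l\in\mathbb N$. Its *type* is $e=(-1)^l$. Consecutive nodes of the same type are less than $4/A$ apart. The inverse branch of $g$ at $\zeta$ is

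$$\psi_\zeta(u)=\zeta\sqrt{1+e\zeta^{-2}\arcsin u},\qquad 1/\psi_\zeta'(u)=2e\,\psi_\zeta(u)\sqrt{1-u^2}.$$

**Lemma 4.** *Let $\zeta$ be $\delta$-regular at the base point. Suppose it consists of nodes at the positions $m<n<m'$, and of real boundary values $a_0+O(1)$ at $m-1$, $m$ and $m'$. Either end may be infinite. There is $r=r(\delta)>0$ with the following properties for large $A$.*

*a) Let $(a,b)$ and $z_{m-1},z_m,z_{m'}$ be complex and within $r$ of their base values. The equations $z_n=\psi_{\zeta_n}(R_n(z))$ have a unique solution within $r$ of $\zeta$. It is holomorphic in the data, $z_n=\zeta_n+O(1/A)$, and $|R_n(z)|\le1-\delta/2$.*

*b) Variations $d_n$ of the solution with respect to the boundary values satisfy $d_n=\alpha_nd_{n-1}+\beta_nd_{n-2}+\varepsilon_nd_{m'}$, where*

$$\Lambda_n=g'(z_n)+\alpha_{n+1},\quad \alpha_n=\frac{c\cos z_{n-1}-\beta_{n+1}}{\Lambda_n},\quad \beta_n=\frac{b\cos z_{n-2}}{\Lambda_n},\quad \varepsilon_n=-\frac{\varepsilon_{n+1}}{\Lambda_n}, \tag{4}$$

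*and $\alpha_{m'}=\beta_{m'}=0$, $\varepsilon_{m'}=1$. If $m'=\infty$, the last term is absent. Moreover $|\Lambda_n|\asymp A$, $|\beta_n|\asymp1/A$ and $\alpha_n=O(1/A)$.*

*c) Change boundary values, or nodes without changing their type, by at most $\Delta$ at distance at least $d$ from $n$. Then $z_n$, $A\alpha_n$, $A\beta_n$ and $\log|\Lambda_n|$ change by $O(\Delta2^{-d})$. For any two sequences that agree within distance $d$ of $n$, they differ by $O(2^{-d})$.*

*Proof.* Within $\delta/2$ of $[-1+\delta,1-\delta]$, both $\psi_\zeta-\zeta$ and $\psi_\zeta'$ are $O(1/A)$. For small $r$, $R_n(z)$ stays in this set. The equations therefore define a contraction in the supremum norm with constant $O(1/A)$, which proves a).

The linearized equation is

$$d_{n+1}+g'(z_n)d_n=c\cos z_{n-1}\,d_{n-1}+b\cos z_{n-2}\,d_{n-2}.$$

Elimination from the right gives (4). Since $|g'(z_n)|\asymp A$, the recursion for $(\alpha_n,\beta_n)$ also contracts with constant $O(1/A)$. This gives the bounds, and a unique small solution when $m'=\infty$.

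Both contractions couple only positions at distance at most $2$. They remain contractions when position $n$ has weight $2^{d(n)}$, where $d(n)$ is its distance to the changed data. This proves c). ∎

The proof does not use the condition $\zeta_n^2\in\pi\mathbb Z$. We may therefore slide a node continuously, keeping its type, when we estimate differences.

## 3. Discrete Lorenz attractors

For $M>21$ and $A_0>0$, put

$$\mathcal D=\{(a,b):|a|>A_0,\ 21<|b|<M\}.$$

**Theorem 2.** *For every $M>21$ there is $A_0$ such that the following hold for each fixed $c$ with $|c|\le M$.*

*a) For every $k$, the map (1) has at least $k$ disjoint pseudohyperbolic discrete Lorenz attractors on an open and dense subset of $\mathcal D$.*

*b) It has infinitely many on a residual subset of $\mathcal D$.*

*c) For a residual set of $b$ with $21<|b|<M$, both statements hold in the one-parameter family $|a|>A_0$.*

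We deduce this from a statement about return maps.

**Theorem 3.** *Let $M>21$, $\mu\in\mathbb R^3$ and $0<\gamma<|\mu_3|$. There is $A_0$ with the following property for each $|c|\le M$. Every nonempty open subset of $\mathcal D$ contains a sequence of parameters with periodic points of periods $N\to\infty$, near which $f^N$ converges in suitable coordinates to $H_{(\mu_1,\mu_2,\mu_3')}$. The convergence holds with all derivatives on bounded sets, and $|\mu_3'-\mu_3|<\gamma$.*

The strategy is to use orbits that come close to a critical point of $g$ once per period. Varying $a$ creates a tangency. Moving along the tangency curve in $b$ makes it non-simple. The itinerary then fixes the Jacobian.

It suffices to work in one neighbourhood $\mathcal O$. Finitely many of them cover the compact set $0\le a\le2\pi$, $21\le|b|\le M$, $|c|\le M$, and we can use one $\delta$ for all.

### 3.1 Tangencies for all large $|a|$

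A *block* is a word of $q$ nodes of type $+$ whose $i$-th node is within $\eta$ of $\xi_i$. A *past* is a left-infinite concatenation of blocks ending at position $0$, with the last node replaced by a critical point $s_0=\xi_0+O(1/A)$ of $g$. A *future* is a word of nodes $\zeta_1,\zeta_2,\dots$ that continues $\zeta_{-1},s_0$ as a $\delta$-regular path. It is either infinite, or has length $j\ge0$ and a terminal value $z_{j+1}=v$.

Given $z_0=s$ near $s_0$, Lemma 4 determines first $z_n$ for $n<0$, and then $z_n$ for $n>0$. The remaining equation of (2) is $G(s)=0$, where

$$G(s)=R_0(z)-g(s).$$

By Cauchy's estimates, the first two $s$-derivatives of $R_0(z)$ are $O(1/A)$. On $\Sigma=[s_0-A^{-2},s_0+A^{-2}]$ we have $|g''|\sim4A^2$. So $G$ has a unique critical point in $\Sigma$, and it is nondegenerate.

Let $T$ be the critical value. It is the maximum of $G$ on $\Sigma$ if $g(s_0)=-1$, and the minimum if $g(s_0)=1$. It extends holomorphically in $(a,b)$, and

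$$T_a=1+O(1/A),\qquad T_b=\sin\zeta_{-2}+O(1/A). \tag{5}$$

The equation $T=0$ describes a quadratic tangency.

We next measure the influence of the past. A variation of the past at fixed $s$ changes $G$ by $\Pi_{-2}(d_{-2}+\tau_{-2}d_{-1})$, where

$$\Pi_{-2}=b\cos z_{-2},\qquad \tau_{-2}=(c\cos z_{-1}-\partial z_1/\partial z_{-1})/\Pi_{-2}.$$

For even $n$ define

$$\Pi_{n-2}=\Pi_n\beta_n(1+\alpha_{n+1}\tau_n),\qquad \tau_{n-2}=\frac{\alpha_n}{\beta_n}+\frac{\beta_{n+1}}{\beta_n}\,\frac{\tau_n}{1+\alpha_{n+1}\tau_n}. \tag{6}$$

Substitution shows that $\Pi_n(d_n+\tau_nd_{n+1})$ is preserved by this step when $d_i=\alpha_id_{i-1}+\beta_id_{i-2}$ for $i=n,n+1$.

Over one block, the recursion for $\tau$ is an affine map with bounded coefficients, up to an error $O(1/A)$ on bounded sets. Its slope is $\prod_{n\text{ even}}\beta_{n+1}/\beta_n$. By (3) and (4), this has modulus at most $1/3$ when $\eta$ and $r$ are small. Hence the recursion over a block maps a fixed disc containing $\tau_{-2}$ into itself, with Lipschitz constant $1/2$. In particular,

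$$|\Pi_{n-2}|\asymp|\Pi_n|/A. \tag{7}$$

These facts hold along any concatenation of blocks, also for complex data. Their constants do not depend on $\delta$, because blocks are $\delta_0/2$-regular.

**Lemma 5.** *There is $\kappa\in(0,1)$, independent of $\delta$ and $A$, with the following property. For every past and every $0<\rho\le1/A$, there is another past with the same $\zeta_{-1},\zeta_{-2}$ for which $G$ differs by an amount between $\kappa\rho$ and $\rho$ in modulus. The difference has the same sign for all $s\in\Sigma$ and all futures.*

*Proof.* Slide the node at an even position $n\le-4$ within its allowed range. The variation $d=\partial z/\partial\zeta_n$ has $d_n=1+O(1/A)$ and $d_{n+1}=O(1/A)$. It obeys the homogeneous recursion at positions $n<i<0$. Thus

$$\partial G/\partial\zeta_n=\Pi_n(1+O(1/A)).$$

If we change this node, $s$ and the future, then by Lemma 4c) the coefficients of (6) at position $i$ change by a relative or absolute amount $O(2^{n-i}+2^{i})$. These amounts have bounded sum over $n<i<0$. By contraction, so do the changes in $\tau_i$. Hence $\Pi_n$ changes by a bounded positive factor.

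Evaluate $\Pi_n$ for the given past and any one choice of $s$ and the future. Then $\partial G/\partial\zeta_n$ has constant sign, and modulus within a fixed factor $C_0$ of $|\Pi_n|$.

Let $n\le-4$ be the largest even index with $l_n:=\rho/(C_0|\Pi_n|)\ge8/A$. Then $l_n\le C_1$ for a constant $C_1$. If $n=-4$, this follows from $|\Pi_{-4}|\asymp1/A$. Otherwise it follows from (7) and $l_{n+2}<8/A$.

Put $l=\min(l_n,\eta)$. Move $\zeta_n$ towards the farther end of its range, to a node of type $+$ at distance between $l/2$ and $l$. The change in $G$ is at most $\rho$ and at least $\rho\min(1,\eta/C_1)/(2C_0^2)$. ∎

**Lemma 6.** *Let $\delta$ be small and $A$ large. Prescribe any allowed nodes $\zeta_{-1},\zeta_{-2}$. There is a choice of $s_0$ such that, for every $j\ge0$, some past with these nodes and some future of length $j$ have $T=0$ at the base point.*

*Proof.* We use induction on $j$, with the extra requirements $|\cos v|\ge2\delta$ and, if $j\ge1$, $|R_j(\zeta)|\le1-2\delta$.

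For $j=0$, the equation $T=0$ gives

$$v=a+b\sin\zeta_{-2}+c\sin\zeta_{-1}-g(s_0)+O(1/A).$$

For any $w$, one of $|\cos(w\pm1)|$ is at least $\cos1$. So a suitable choice of $g(s_0)=\pm1$ gives $|\cos v|>1/2$.

The inductive step has three parts.

- *Moving the terminal value.* We have $|\partial_vG|=\prod_{n=1}^j|\Lambda_n|^{-1}$. Vary $s$ in $\Sigma$, $v$ by at most $1/A$, and the past with $\zeta_{-1},\zeta_{-2}$ fixed. The boundary values of the future change by $O(1/A)$. By Lemma 4c), $\partial_vG$ keeps its sign and has modulus in $[E,2E]$ for some $E\le1$.

  Put $\rho_i=\frac16(\kappa/12)^i$ for $i=0,1,2,3$, and apply Lemma 5 with $\rho=\rho_iE/A$. Since $T$ is an extremum of $G$ over $\Sigma$, each new past has $T=0$ at a terminal value $v_i$ with
  $$\kappa\rho_i/(2A)\le|v_i-v|\le\rho_i/A.$$
  Thus $\kappa\rho_i/2\le|v_i^2-v^2|\le3\rho_i$. The four numbers $v_i^2$ lie in an interval of length $1$, and any two are at least $\kappa\rho_2/4$ apart.

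- *Avoiding the gaps.* Put $w=a+b\sin\zeta_{j-1}+c\sin\zeta_j$, with $\zeta_0=s_0$. Call $\phi$ *bad* if $|\sin\phi|>1-3\delta$ or $|\cos(w-\sin\phi)|<3\delta$. In an interval of length $1$, the first condition confines $\phi$ to one interval and the second to at most two. Each has length at most $C_2\sqrt\delta$, with $C_2$ absolute. We fix $\delta$ so that $C_2\sqrt\delta<\kappa\rho_2/4$. Then some $v_i^2$ is not bad, and we keep the corresponding past.

- *Adding a node.* Let $\zeta_{j+1}$ be the node of the branch containing $v_i$. It is within $O(1/A)$ of $v$, so the extended word is $\delta$-regular. Let the new terminal value $v'$ range within $\delta/2$ of $w-\sin v_i^2$. The extra requirements hold throughout this range.

  At its two ends,
  $$z_{j+1}=\psi_{\zeta_{j+1}}\big(\sin v_i^2\pm\delta/2+O(1/A)\big)$$
  lies on opposite sides of $v_i$, for all $s\in\Sigma$. The new $G$ equals the old one evaluated at the terminal value $z_{j+1}$, and the old one is strictly monotone in that value. So the new $T$ has opposite signs at the two ends, and vanishes between them. ∎

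### 3.2 Convergence of return maps

*Proof of Theorem 3.* Fix a nonempty open set $\mathcal V$ of parameters $(a,b)$. The proof has five steps.

**Step 1: a saddle-focus with varying rotation angle.** Choose a node $\hat\omega=\omega+O(1/A)$ whose type makes $\beta<0$ for the constant word $\hat\omega$. This word codes a fixed point $\hat z(a,b)$. Write

$$S_n=\begin{pmatrix}0&1\\ \beta_n&\alpha_n\end{pmatrix}.$$

At $\hat z$ we have $\alpha^2+4\beta<0$, so this matrix has non-real eigenvalues $\lambda e^{\pm i\varphi}$.

We claim that $\varphi$ is not constant on any open set. Along a line $a=\hat z+g(\hat z)-(b+c)\sin\hat z$, the fixed point and $L=g'(\hat z)\ne0$ are constant. Since $\alpha=2\lambda\cos\varphi$ and $\beta=-\lambda^2$, (4) gives

$$c\cos\hat z=(4\cos^2\varphi-1)\lambda^2+2L\lambda\cos\varphi,\qquad b\cos\hat z=-\lambda^2(L+2\lambda\cos\varphi).$$

If $\varphi$ were constant on a segment of the line, the first equation would make $\lambda$ constant. The second would then make $b$ constant, which is false. We may therefore take the base point in $\mathcal V$ with $d\varphi\ne0$.

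**Step 2: a tangency curve on which the angle varies.** By (5), the curves $T=0$ have slope

$$da/db=-\sin\zeta_{-2}+O(1/A).$$

The two extreme choices of $\zeta_{-2}$ give slopes that differ by at least a constant independent of $A$. So for one of them, $\varphi$ is strictly monotone along all these curves in a neighbourhood of the base point. Fix that choice.

Apply Lemma 6 with $j$ large, and call the resulting past $\mathsf P$. Replace $v$ by a nearest node and continue by Lemma 2, rounding to nodes. This gives a word $\mathsf W$ ending in three copies of $\hat\omega$.

For any future beginning with $\mathsf W$, we have $|T|\le2^{-j}$ at the base point, because $\partial_vG$ is a product of $j$ factors $O(1/A)$. By (5), $T=0$ is an analytic graph $a=a(b)$ passing within $O(2^{-j})$ of the base point. Fix $j$ and a short closed interval $I$ about $b_0$ so that all these graphs over $I$ lie in $\mathcal V$ and in the neighbourhood above.

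From now on $A$, $\mathsf P$ and $\mathsf W$ are fixed. Constants in the limits $n\to\infty$ and $m\to\infty$ may depend on them.

**Step 3: a non-simple tangency.** Fix a block $\mathsf X$. Let $\mathsf Z$ be a word of nodes that follows $\xi$ from its three terms $\omega$ to the end of a period. Consider the futures

$$\mathsf W_n\mathsf X^\infty,\qquad \mathsf W_n=\mathsf W\hat\omega^n\mathsf Z.$$

Their tangency curves $a_n(b)$ converge uniformly on $I$ to the curve of $\mathsf W\hat\omega^\infty$.

Let $i_0$ be the position of the $(q-2)$-th node of the first $\mathsf X$. Running (6) backwards from infinity through the blocks gives a value $\tau^\infty$ at $i_0$. At the tangency, put $\nu=\partial_sz_{-1}$ and

$$\binom{d_{i_0}}{d_{i_0+1}}=S_{i_0+1}\cdots S_1\binom{\nu}{1},\qquad D(b)=d_{i_0}+\tau^\infty d_{i_0+1}.$$

The function $D$ is real analytic, since the contractions above hold for complex data. We show that it takes both signs on $I$ when $n$ is large.

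For a nonzero plane vector depending on $b$, consider the net change of its argument as $b$ crosses $I$. For $(\nu,1)$ this is less than $\pi$ in modulus. Each $S_i$ is invertible and maps the first coordinate axis to the second for every $b$. So applying it alters the net change, up to sign, by at most $2\pi$. We use this bound for the boundedly many positions outside $\hat\omega^n$ or near its ends.

For the other positions, use a basis in which the matrix at $\hat z$ is $\lambda$ times a rotation by $\varphi$. At distance $d$ from the ends of $\hat\omega^n$, the matrix $S_i$ differs from it by $O(2^{-d})$. Hence it adds $\Delta\varphi+O(2^{-d})$ to the net change, where $\Delta\varphi$ is the increment of $\varphi$ along $a_n(b)$.

By Step 2, $\Delta\varphi$ is bounded away from zero. The vector $(d_{i_0},d_{i_0+1})$ therefore turns through an angle of modulus $n|\Delta\varphi|+O(1)$. The covector $(1,\tau^\infty)$ turns through less than $\pi$. So $D$ takes both signs.

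Fix such an $n$. Then $D$ has a zero $b^*$ of finite odd order in the interior of $I$. Put $a^*=a_n(b^*)$.

**Step 4: closing the orbit.** Let $\mathsf P_m$ be the last $m$ blocks of $\mathsf P$, and let $\mathsf Y$ be any finite concatenation of blocks. Consider the word

$$\mathsf W_n\,\mathsf X^m\,\mathsf Y\,\mathsf P_m,$$

whose last symbol $s_0$ is at position $N$. Apply Lemma 4 to positions $1,\dots,N-1$, with boundary values $(z_{-1},z_0,z_N)=(p,s,t)$. Write

$$z_1=U(p,s,t),\qquad z_{N-2}=\tilde V(p,s,t),\qquad z_{N-1}=V(p,s,t).$$

Since $U_t=\varepsilon_1\ne0$, the variables $(p,s,t)$ are local coordinates for the state $(z_{-1},z_0,z_1)$. By (2) at position $N$, the return map is $(p,s,t)\mapsto(V,t,u)$, where $u$ solves

$$\Phi(p,s,t,u):=a+b\sin\tilde V+c\sin V-g(t)-U(V,t,u)=0.$$

Let $G$ and $z_{-1}$ denote the functions belonging to the past $\mathsf P$ and the future $\mathsf W_n\mathsf X^\infty$. By Lemma 4c),

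$$V=z_{-1}(t)+O(2^{-m}),\qquad \Phi=G(t)+O(2^{-m})$$

on a fixed complex neighbourhood, uniformly in $\mathsf Y$.

With $\varepsilon,\nu,h$ as in Lemma 1, consider the equations

$$p=V(p,s,s),\qquad \Phi(p,s,s,s)=0,\qquad \Phi_t(p,s,s,s)=\mu_1\varepsilon.$$

They converge to $p=z_{-1}(s)$, $G=0$, $G_s=0$. This limit system is nondegenerate in $(p,s,a)$, because $G_aG_{ss}\ne0$. So there is a real solution, continuous in $b\in I$, within $O(2^{-m})$ of the tangency. It is a fixed point of the return map.

It remains to arrange $h=\mu_2\varepsilon$. Differentiating $\Phi$ gives

$$h=b\cos z_{N-2}\,d_{N-2}+(c\cos z_{N-1}-U_p)\,d_{N-1},$$

where $(d_{-1},d_0)=(\nu,1)$ and $d_N=0$. Run (6) backwards through all the blocks to position $i_0$. This gives $h=\Pi(d_{i_0}+\tau d_{i_0+1})$. The recursion contracts and ends with the blocks $\mathsf X^m$. Together with Lemma 4c), this yields

$$h/\Pi=D(b)+O(\theta^m)$$

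for some $\theta\in[1/2,1)$, uniformly in $\mathsf Y$.

By (4), $\varepsilon$ is a product of $N-1$ factors $O(1/A)$. By (7), $\Pi$ is a product of at most $N/2$ factors comparable to $1/A$, times a factor comparable to $1$. Since $A$ is large, $\varepsilon/\Pi=O(2^{-N})$.

The equation $h=\mu_2\varepsilon$ therefore reads $D(b)=O(\theta^m)$, with a continuous right-hand side. The values $D(b^*\pm m^{-2})$ have opposite signs and decay only as a power of $m$. So for large $m$ there is a solution with $|b-b^*|\le m^{-2}$.

**Step 5: choosing the Jacobian.** The Jacobian at this periodic point is $J=\prod_{i=1}^Nb\cos z_i$. Let $J^*(\mathsf Y)$ be the same product evaluated at $(a^*,b^*)$, with the boundary values given by the limiting tangency. The two sets of data differ by $O(m^{-2})$. If $\mathsf Y$ has $O(m)$ blocks, then

$$J/J^*(\mathsf Y)=1+O(1/m).$$

Choose a term of $\xi$ with nonzero sine. Moving it by $\pm\eta$ changes the logarithm of the modulus of its cosine in opposite directions. Round the resulting two words to blocks $\mathsf X_+$ and $\mathsf X_-$. By (3) and the smallness of $\mathcal O$, they contribute at least $\chi$ and at most $-\chi$ to $\log|J^*|$, for some $\chi>0$.

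The part of the word outside $\mathsf Y$ contributes $O(m)$. So, for a suitable $k=O(m)$,

$$|J^*(\mathsf X_-^k)|<|\mu_3|<|J^*(\mathsf X_+^k)|.$$

Each block contributes a negative factor to $J^*$. Increasing $k$ by one if necessary, we make the sign of $J^*$ that of $\mu_3$.

Pass from $\mathsf X_-^k$ to $\mathsf X_+^k$ by moving one node at a time to the adjacent node of type $+$. By Lemma 4c), each move changes $\log|J^*|$ by at most $C/A$. This constant $C$ does not depend on $A$, $\mathsf W_n$ or $m$. Hence, if $A_0$ was chosen large enough, some intermediate $\mathsf Y$ has $|J^*(\mathsf Y)-\mu_3|<\gamma/2$.

Along a subsequence, $J\to\mu_3'$ with $|\mu_3'-\mu_3|<\gamma$. After shifting the periodic point to the origin, all hypotheses of Lemma 1 hold. The cosines along the orbit are nonzero, so the conclusion transfers to the coordinates of (1). ∎

### 3.3 Coexistence of attractors

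*Proof of Theorem 2.* Choose $\mu\in\mathcal L$ and $\gamma$ so that the closed $\gamma$-ball about $\mu$ lies in $\mathcal L$. By Theorems 3 and A, every nonempty open subset of $\mathcal D$ contains parameters at which $f^N$ has a pseudohyperbolic discrete Lorenz attractor, with $N$ arbitrarily large.

All orbits in its trapping domain follow the word of Step 4. Hence

$$|\sin z_i^2|>1-\delta/3\ \text{ if }N\mid i,\qquad |\sin z_i^2|<1-\delta/3\ \text{ otherwise.} \tag{8}$$

By (8), the $N$ images of the trapping domain are disjoint. Attractors with different $N$ are also disjoint, since they visit the set $\{|\sin z^2|>1-\delta/3\}$ with different frequencies. Both the attractor and (8) persist under small changes of the parameters.

So for each $k$ there is an open dense set $\mathcal U_k\subset\mathcal D$ on which such an attractor of period greater than $k$ exists. On the residual set $\bigcap_k\mathcal U_k$, infinitely many periods occur, which proves b). Any $k$ of these attractors persist in a neighbourhood, which proves a). Part c) follows from the Kuratowski–Ulam theorem. ∎

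## 4. Conclusion

The sinusoidal map has pseudohyperbolic discrete Lorenz attractors near fixed points for every $|b|\ge1$ and suitable $a,c$. For $|b|>21$ and large $|a|$, periodic ones occur on an open and dense parameter set, and generically infinitely many coexist. This holds for every $c$, including the value $0.99$ used in the $a$–$b$ charts of [1].

The threshold $A_0$ is not computed, and the statements concern Baire category rather than Lebesgue measure. The number $21$ is needed only for Lemmas 2 and 3 and has not been optimized. Some lower bound on $|b|$ is necessary in Theorem 3: if $|b|<1$, the Jacobian of $f^N$ is at most $|b|^N$ in modulus, so it cannot converge to a nonzero value. Our results do not decide whether pseudohyperbolic attractors exist at the value $b=0.8$ studied in [1].
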